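\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PVI}{${\rm P}_{\rm VI}$}
\newcommand{\dPV}{${\rm dP}_{\rm V}$}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[The exact order of recurrences for $U(N)$ averages]
{The exact order of the discrete Painlev\'e and Garnier recurrences for a class of $U(N)$ averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

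\begin{abstract}
Forrester and Witte reduced the computation of a $U(N)$ average with two non-zero singular points to the discrete Painlev\'e equation \dPV, and Witte extended this to $M$ singular points. Their systems imply a polynomial recurrence in $N$ of order $2M$ for the average. We determine when a further reduction is possible. Let the singular points have multiplicatively independent ratios and lie all on, or all off, the unit circle. Then the least order of a recurrence is exactly $2M$, unless the exponents satisfy one of three integrality conditions, in which case it is smaller. Outside these cases every algebraic relation between consecutive averages follows from the discrete Painlev\'e or Garnier system. As applications, the least order is four for gap probabilities and moments in the circular unitary ensemble, and for the diagonal correlation of the square lattice Ising model away from the critical point.
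\end{abstract}

\maketitle

\section{Introduction}

In \cite{FW05} Forrester and Witte studied the dependence on $N$ of the average
\begin{equation}\label{avge}
 I_N=I_N[w]=\Big\langle\prod_{l=1}^Nw(\zeta_l)\Big\rangle_{U(N)}
 =\det\Big[\int_\TT\frac{d\zeta}{2\pi i\zeta}\,w(\zeta)\zeta^{k-j}\Big]_{0\le j,k<N}
\end{equation}
over the eigenvalues of a Haar distributed unitary matrix. Here $\TT$ is the unit circle, and their weight is
\begin{equation}\label{FWwgt}
 w(z)=e^{\omega_2\theta}|1+z|^{2\omega_1}|1+tz|^{2\mu}\big(1-\xi\mathbf 1_{(\pi-\phi,\pi)}(\theta)\big),
\end{equation}
with $z=e^{i\theta}$, $-\pi<\theta\le\pi$, and $t=e^{i\phi}$. Their main result lowers the order of the difference equations for the associated bi-orthogonal polynomials, and of those of Adler and van Moerbeke \cite{AvM}, until they become \dPV. Borodin \cite{Bo} had met that equation in a special case. Witte \cite{Wi1} later obtained the corresponding discrete Garnier system, in $2M-2$ unknowns, for a weight with $M$ singular points other than the origin. In the notation of \cite{FW05}, $M=m-1$.

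These systems compute $I_{N+1}I_{N-1}/I_N^2$, so they lead to a relation
\begin{equation}\label{rel}
 P(N,I_N,I_{N+1},\dots,I_{N+n})=0\qquad\text{for all }N
\end{equation}
with $n=2M$. They do not tell us whether the reduction is finished. Define the \emph{order} of $I_N$ to be the least $n$ for which \eqref{rel} holds with a non-zero polynomial $P$. The degree of $P$ is unrestricted, and its coefficients may depend on the weight in any way.

In this paper we show that $2M$ is the exact order, and identify the exponents for which it is not. Put $\chi_j=1-z/z_j$ and $\bar\chi_j=1-z_j/z$. Our weights are
\begin{equation}\label{wgt}
 w(z)=C\prod_{j=1}^M\chi_j^{\,p_j}\,\bar\chi_j^{\,q_j},\qquad z\in\TT,\quad M\ge2,
\end{equation}
with $C\ne0$, distinct $z_j\in\CC^*$, complex exponents and principal branches. They are always of one of two types.
\begin{itemize}
\item[(I)] Every $z_j$ lies on $\TT$, and $\Re(p_j+q_j)>-1$. These are the Fisher--Hartwig weights with arbitrary jumps, and include \eqref{FWwgt} for $\xi\neq1$, $t\ne1$.
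\item[(II)] No $z_j$ lies on $\TT$, $p_j\in\ZZ$ if $|z_j|<1$, and $q_j\in\ZZ$ if $|z_j|>1$. These weights are analytic on $\TT$ and may have any winding number.
\end{itemize}
We call $w$ \emph{degenerate} if all the $p_j$ are integers, or all the $q_j$ are integers, or $p_j$ and $q_j$ are both integers for some $j$. The condition we need on the singular points is
\begin{equation}\label{indep}
 z_2/z_1,\ \dots,\ z_M/z_1\quad\text{are multiplicatively independent.}
\end{equation}
For \eqref{FWwgt} it says that $\phi/\pi$ is irrational.

Our main result, Proposition \ref{main}, is that \emph{under \eqref{indep} the order of $I_N[w]$ equals $2M$ if and only if $w$ is not degenerate}. In that case the recurrences are also complete: a polynomial relation between $N$ and any number of consecutive averages either follows identically from them, or fails for all $N$ outside a set of density zero. Thus the reductions of \cite{FW05} and \cite{Wi1} cannot be carried further. This contrasts with the dependence on $t$. At fixed $N$ the weight \eqref{FWwgt} gives a classical solution of \PVI, which does satisfy an equation of lower order.

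The closest earlier results on non-reducibility concern second order equations. Nishioka \cite{Ni1,Ni2} proved transcendence and irreducibility theorems for several discrete Painlev\'e equations. Casale and Davy \cite{CD} computed their Galois groupoids for parameters outside an unspecified countable union of subvarieties. We need a statement about one prescribed solution, at prescribed parameters, in any dimension, and we know of no earlier result of this kind for \eqref{avge}.

The proof studies the leading forms, as $N\to\infty$, of all relations satisfied by the solution. Basor and Tracy \cite{BT} observed that a weight has many representations \eqref{wgt}, differing by integer shifts of the exponents, and that several can contribute to the asymptotics (see also \cite{DIK}). We show that the leading forms must vanish at points attached to infinitely many representations, including subdominant ones. These points are Zariski dense. For type (II) we also linearise about a rational solution, an idea used for differential equations by Casale and Weil \cite{CW}.

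Section 2 recalls the bi-orthogonal system. Section 3 puts the known recurrences in the form we need and proves the upper bounds. The lower bound is proved in Section 4. Section 5 treats the random matrix and Ising examples of \cite{FW05}.

\section{The Bi-orthogonal System}

The formalism of this section is that of \cite{FW06,Wi1}, in a monic normalisation. Put $\rho_j=p_j+q_j$, $p=\sum p_j$ and $q=\sum q_j$, so that
\[
 \ell(z):=\frac{zw'(z)}{w(z)}=-q+\sum_{j}\frac{\rho_jz}{z-z_j}.
\]
We always take $N$ so large that factors such as $N+p$ and $N+q$ are non-zero.

Write $\cL[f]=\int_\TT wf\,d\zeta/(2\pi i\zeta)$. Suppose that $I_NI_{N+1}\ne0$, and put $h_N=I_{N+1}/I_N$. The polynomials $\Phi_N=z^N+\dots+r_N$ and $\Phi_N^*=\bar r_Nz^N+\dots+1$ are defined by $\cL[\Phi_N\zeta^{-k}]=\cL[\Phi_N^*\zeta^{-k-1}]=0$ for $0\le k<N$. The bar on $r_N$ is not complex conjugation. Set
\[
 \epsilon_N(z)=\cL\Big[\frac{\zeta\Phi_N(\zeta)}{\zeta-z}\Big],\qquad
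 \epsilon^*_N(z)=\cL\Big[\frac{z\Phi^*_N(\zeta)}{\zeta-z}\Big],\qquad
 Y_N=\begin{pmatrix}\Phi_N&\epsilon_N\\ \Phi_N^*&\epsilon_N^*\end{pmatrix}.
\]
We use three standard facts \cite[Section 1]{Wi1}. The first is the Szeg\H o recurrence
\begin{equation}\label{szego}
 Y_{N+1}=KY_N,\quad K(z)=\begin{pmatrix}z&r_{N+1}\\ \bar r_{N+1}z&1\end{pmatrix},\quad
 h_{N+1}=(1-r_{N+1}\bar r_{N+1})h_N .
\end{equation}
The second is the leading behaviour
\begin{equation}\label{expn}
\begin{aligned}
 \epsilon_N&=h_Nz^N+\cdots,&\epsilon_N^*&=-\bar r_{N+1}h_Nz^{N+1}+\cdots&&(z\to0),\\
 \epsilon_N&=r_{N+1}h_Nz^{-1}+\cdots,&\epsilon_N^*&=-h_N+\cdots&&(z\to\infty).
\end{aligned}
\end{equation}
The third consists of the Heine formulae $r_N=(-1)^NI_N[\zeta w]/I_N$ and
\begin{equation}\label{heine}
\begin{aligned}
 I_N\Phi_N(z)&=z^NI_N[(1-\zeta/z)w],& I_N\epsilon_N(z)&=z^NI_{N+1}[w/(1-z/\zeta)],\\
 I_N\Phi_N^*(z)&=I_N[(1-z/\zeta)w],& I_N\epsilon^*_N(z)&=-I_{N+1}[w/(1-\zeta/z)].
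\end{aligned}
\end{equation}

We include a proof of the differential equation, since we must allow jumps and integer $\rho_j$.

\begin{lemma}\label{lax}
The matrix $A=\big(zY_N'-Y_N\diag(0,\ell)\big)Y_N^{-1}$ has the form
\begin{equation}\label{A}
 A(z)=(N+q)\begin{pmatrix}1&-r_N\\0&0\end{pmatrix}+\sum_{j=1}^M\frac{zA_j}{z-z_j},\qquad
 A_j=\begin{pmatrix}x_j&u_j\\v_j&y_j\end{pmatrix},
\end{equation}
where $A_j$ has eigenvalues $0$ and $-\rho_j$, and
\begin{equation}\label{sum}
 \sum_jA_j=\begin{pmatrix}-q&(N+q)r_N\\(N+p)\bar r_N&-p\end{pmatrix}.
\end{equation}
If $z_j\notin\TT$ or $\Re\rho_j>0$, then
\begin{equation}\label{Adet}
 A_j=\frac{-\rho_j}{I_NI_{N+1}}
 \begin{pmatrix}I_{N+1}[w/\bar\chi_j]\\-z_j^{-N}I_{N+1}[w/\chi_j]\end{pmatrix}
 \begin{pmatrix}I_N[\bar\chi_jw]&-z_j^NI_N[\chi_jw]\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(z)=\cL[\zeta/(\zeta-z)]$ be the Cauchy transform of $w$. Then
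\begin{equation}\label{Pi}
 Y_N=\Pi(z)\begin{pmatrix}1&F\\0&1\end{pmatrix}
\end{equation}
with a polynomial matrix $\Pi$, and $\det\Pi=-h_Nz^N$ by \eqref{expn}.

With $W=\prod(z-z_j)$, the function $Ww$ is absolutely continuous on $\TT$. The Cauchy transform commutes with $z\,d/dz$ on such functions. It also commutes with multiplication by a polynomial, up to an added polynomial. Hence $S=zF'-\ell F$ is a polynomial divided by $W$, and
\[
 A=z\Pi'\Pi^{-1}+\Pi\begin{pmatrix}0&S\\0&-\ell\end{pmatrix}\Pi^{-1}
\]
is rational. Its poles in $\CC^*$ are simple and lie at the $z_j$, and for some numbers $s_j$
\begin{equation}\label{res}
 A_j=\Pi(z_j)\begin{pmatrix}0&s_j\\0&-\rho_j\end{pmatrix}\Pi(z_j)^{-1}.
\end{equation}
By \eqref{expn},
\begin{equation}\label{Yexp}
\begin{aligned}
 Y_N&=\Big[\begin{pmatrix}r_N&h_N\\1&0\end{pmatrix}+O(z)\Big]\diag(1,z^N)&&(z\to0),\\
 Y_N&=\Big[\begin{pmatrix}1&0\\ \bar r_N&-h_N\end{pmatrix}+O(z^{-1})\Big]\diag(z^N,1)&&(z\to\infty).
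\end{aligned}
\end{equation}
So $A(0)$ is the first term in \eqref{A}, and $A(\infty)=\left(\begin{smallmatrix}N&0\\(N+p)\bar r_N&-p\end{smallmatrix}\right)$. This proves \eqref{A} and \eqref{sum}.

If $z_j\notin\TT$, then $s_j=-\rho_jF(z_j)$. The same holds on $\TT$ when $\Re\rho_j>0$. Indeed, if $F_1,S_1$ belong to $w/\chi_j$, then $F=\chi_jF_1+F(z_j)$ and $S=\chi_jS_1-\ell F(z_j)$. In both cases $A_j=Y_N(z_j)\diag(0,-\rho_j)Y_N(z_j)^{-1}$, and \eqref{heine} gives \eqref{Adet}.
\end{proof}

\begin{remark}\label{sym}
Multiplying $w$ by a constant multiplies $h_N$ by that constant and fixes the $A_j$. Replacing $w(z)$ by $w(1/z)$ fixes $I_N$ and replaces $Y_N(z)$ by $z^N\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)Y_N(1/z)\diag(1,-1)$. It therefore inverts the $z_j$ and exchanges $p_j\leftrightarrow q_j$, $x_j\leftrightarrow y_j$, $u_j\leftrightarrow v_j$.
\end{remark}

\section{The Semi-classical Class for General $M$ and \dPV}

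\subsection{Coupled recurrences for the residue matrices}

When $I_NI_{N+1}\neq0$ we call $X_N=(A_1,\dots,A_M,h_N)$ the \emph{state} of $w$ at $N$. It lies on the affine variety $\cX$ defined by
\begin{equation}\label{X}
 x_j+y_j=-\rho_j,\qquad u_jv_j=x_jy_j,\qquad \sum_jx_j=-q,\qquad h\ne0 .
\end{equation}
The ring $\CC[\cX]$ is free over $\CC[x,h^{\pm1}]/(q+\sum x_j)$, with basis the monomials in $u,v$ containing no product $u_jv_j$. It therefore embeds in $\CC(x_2,\dots,x_M,u_1,\dots,u_M,h)$, and $\cX$ is irreducible of dimension $2M$. The \emph{gauge group} $\CC^*$ acts by $(u,v)\mapsto(\lambda u,\lambda^{-1}v)$.

\begin{proposition}\label{step}
Put
\begin{equation}\label{rr}
 r=\frac{\sum_j z_ju_j}{N+1+p},\qquad \bar r=\frac{\sum_j v_j/z_j}{N+1+q}.
\end{equation}
At $(N,X_N)$ these equal $r_{N+1}$ and $\bar r_{N+1}$. If $r\bar r\ne1$, then $X_{N+1}$ exists. It is given by the substitution $\sigma$ with $\sigma N=N+1$, $\sigma h=(1-r\bar r)h$, $\sigma y_j=-\rho_j-\sigma x_j$ and
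\begin{equation}\label{sigma}
\begin{aligned}
 (1-r\bar r)\,\sigma x_j&=x_j-\bar rz_ju_j+rv_j/z_j-r\bar ry_j,\\
 (1-r\bar r)\,\sigma u_j&=z_ju_j+r(y_j-x_j)-r^2v_j/z_j,\\
 (1-r\bar r)\,\sigma v_j&=v_j/z_j+\bar r(x_j-y_j)-\bar r^2z_ju_j .
\end{aligned}
\end{equation}
This substitution preserves \eqref{X} and commutes with the gauge group.
\end{proposition}

\begin{proof}
Insert \eqref{expn} in $zY_N'-Y_N\diag(0,\ell)=AY_N$. The leading terms of the $(1,2)$ entry at infinity and of the $(2,2)$ entry at zero give \eqref{rr}. By \eqref{szego} the new residue matrices are $K(z_j)A_jK(z_j)^{-1}$, which is \eqref{sigma}. Conjugation preserves trace and determinant. Summing the first line of \eqref{sigma} gives $\sum\sigma x_j=-q$.
\end{proof}

\subsection{Relationship to the recurrences of Forrester and Witte}

\begin{corollary}\label{garnier}
Let $f_{j,N}=x_j+u_j/r_N$ and $g_{j,N}=u_j/u_1$, so that $\sum_jf_{j,N}=N$ and $g_{1,N}=1$. Wherever the expressions are defined,
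\begin{align}
 g_{j,N}\,g_{j,N-1}&=\frac{z_1}{z_j}\,\frac{f_{j,N}(f_{j,N}+\rho_j)}{f_{1,N}(f_{1,N}+\rho_1)},\label{dG:a}\\
 f_{j,N+1}+f_{j,N}&=-\rho_j+\frac{(N+q)g_{j,N}}{\sum_kg_{k,N}}+\frac{(N+1+p)z_jg_{j,N}}{\sum_kz_kg_{k,N}}.\label{dG:b}
\end{align}
\end{corollary}

\begin{proof}
The $(1,2)$ entries of $A_j=K^{-1}(\sigma A_j)K$ and $(\sigma A_j)K=KA_j$, with $K=K(z_j)$, give
\[
 z_j(1-r\bar r)u_j\,\sigma u_j=r^2f_{j,N+1}(f_{j,N+1}+\rho_j),\qquad f_{j,N+1}=y_j+z_ju_j/r .
\]
Divide the first identity by its case $j=1$. Use \eqref{sum} and \eqref{rr} in the second.
\end{proof}

For $M=2$, $z_1=-1$ and $z_2=-1/t$, this is the \dPV\ system of \cite{FW05}, whose variables are $f_N=-f_{1,N}$ and $g_{N+1}=-g_{2,N}$. For general $M$ it is the discrete Garnier system of \cite{Wi1} in other coordinates. Since $u_j/r_N=(N+q)g_j/\sum g_k$, the functions $N$, $h$ and $f_j,g_j$ $(j\ge2)$ freely generate the field $\FF$ of gauge invariant rational functions on $\CC\times\cX$.

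\subsection{Shifts of the exponents}

We also need the Christoffel transformation, a case of the Schlesinger transformations treated in \cite{Wi2}.

\begin{lemma}\label{chr}
Let $\tilde w=\chi_iw$, and suppose that both weights have a state at $N$. There are numbers $c,d$ such that $\tilde h=(1+cd)h$ and
\begin{gather}
 A_jH(z_j)=H(z_j)\tilde A_j,\qquad H(z)=\begin{pmatrix}1&d\\cz/z_i&1+cd-z/z_i\end{pmatrix},\label{chr:a}\\
 A_i\begin{pmatrix}1\\c\end{pmatrix}=0,\qquad \begin{pmatrix}1&d\end{pmatrix}\tilde A_i=0,\label{chr:b}\\
 (N+1+p)z_id=\sum_jz_ju_j,\qquad (N+1+p)c=\sum_j\tilde v_j.\label{chr:c}
\end{gather}
\end{lemma}

\begin{proof}
Define $H$ by $H\tilde Y_N=(\tilde h/h)Y_N\diag(1,\chi_i)$. As $\tilde F-\chi_iF$ is constant, \eqref{Pi} shows that $H$ is a Laurent polynomial. It also shows that the columns of $H(z_i)$ are multiples of the first column of $\Pi(z_i)$. So $A_iH(z_i)=0$ by \eqref{res}. By \eqref{Yexp},
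\[
 H=\begin{pmatrix}1&d\\0&\tilde h/h\end{pmatrix}+\frac z{z_i}\begin{pmatrix}0&0\\c&-1\end{pmatrix}
\]
for some $d$, where $c$ is the coefficient $\bar r_N$ of $\tilde w$. Now $\det H(z_i)=0$ gives $\tilde h/h=1+cd$, and hence $H(z_i)=(1,c)^T(1,d)$. The residues of $AH=zH'+H\tilde A$ give \eqref{chr:a}, and \eqref{chr:b} follows. The $(1,2)$ entry of the defining equation at $z=\infty$ gives $d=r_{N+1}/z_i$. Then \eqref{chr:c} follows from \eqref{rr} and \eqref{sum}.
\end{proof}

Thus each state is a rational function of the other. If $u_i\ne0$, we have $c=-x_i/u_i$ and take $d$ from \eqref{chr:c}. We then obtain $\tilde A_j$ for $j\neq i$ from \eqref{chr:a}, $\tilde x_i$ and $\tilde y_i$ from \eqref{X}, $\tilde v_i$ from \eqref{chr:c}, and finally $\tilde u_i=-d\tilde y_i$. We call these the \emph{forward formulae}. If $\tilde v_i\ne0$, the \emph{backward formulae} start from $d=-\tilde x_i/\tilde v_i$, give $c,A_j,x_i,y_i,u_i$ in the same way, and end with $v_i=-cy_i$.

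\subsection{Upper bounds for the order}

Let $\tau$ be a new variable with $\sigma\tau=h\tau$, and put $\tau_k=\sigma^k\tau\in\FF[\tau]$. If $I_N\cdots I_{N+n}\neq0$, then $I_{N+k}$ is the value of $\tau_k$ at $(N,X_N,I_N)$ for $k\le n$.

\begin{proposition}\label{upper}
The order of $I_N[w]$ is at most $2M$. If $w$ is degenerate, it is at most $2M-1$.
\end{proposition}

\begin{proof}
By multiplying $P$ by suitable factors we may ignore finitely many $N$ in \eqref{rel}, and all $N$ with $I_N\cdots I_{N+n}=0$. The rational map $(N,\tau_0,\dots,\tau_n)$ from $\CC\times\cX\times\CC$ to $\CC^{n+2}$ is gauge invariant. Its image has dimension at most $2M+1$, and so lies in a hypersurface when $n=2M$.

If the points $(N,X_N)$ lie in a proper closed gauge invariant subset, the same count allows $n=2M-1$. The fixed points $u=v=0$ of the gauge group do not affect this, since they contribute dimension at most $3$.

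Suppose that $p_i,q_i\in\ZZ$. The fundamental solution $Y_N\diag(1,1/w)$ of $z\Psi'=A\Psi$ then continues meromorphically to $z_i$, so the monodromy at $z_i$ is trivial. As the exponents there are fixed integers, this is an algebraic condition on $(N,X)$, namely the absence of logarithms in the Frobenius series. It is gauge invariant. To see that it is not an identity, fix $X\in\cX$ with $y_i\notin\ZZ$, put $z=z_i(1+s/N)$, and let $N\to\infty$. On $|s|=1$ the system tends uniformly to $d\Psi/ds=(\diag(1,0)+A_i/s)\Psi$. The second component solves Kummer's equation with parameters $-y_i\notin\ZZ$ and $1+\rho_i\in\ZZ$, which has a logarithmic solution. So the monodromy is non-trivial for large $N$.

In the remaining cases we may assume, by Remark \ref{sym}, that all $q_j$ are integers and no $p_j$ is. Then $|z_j|\geq1$ for all $j$, and $w=C_1z^{-q}w_+$ with $w_+=\prod\chi_j^{\rho_j}$. If $q<0$, then $I_N=0$. Otherwise the two Jacobi--Trudi identities give
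\[
 I_N=C_1^N\det[e_{N+j-k}]_{1\le j,k\le q},\qquad \sum_n e_nz^n=1/w_+(-z).
\]
The $e_n$ satisfy a linear recurrence of order $M$ with polynomial coefficients. Thus every $I_{N+k}$ is a polynomial over $\CC(N)$ in $M+1$ fixed sequences, and the order is at most $M+1\le2M-1$.
\end{proof}

\section{Minimality of the Recurrences}

We assume \eqref{indep} in Subsections 4.1--4.4. A set of positive integers is \emph{large} if it has positive upper density, and \emph{almost all} means all outside a set of density zero.

Let $\cR=\CC[\cX][N^{\pm1}]$, and let $\delta_1,\dots,\delta_M$ be the standard basis of $\ZZ^M$. We grade $\cR$ by \emph{charge}: $u_j$ has charge $\delta_j$, $v_j$ has charge $-\delta_j$, and the other variables have charge $0$. The \emph{total charge} is the sum of the components. An element is \emph{covariant} if it has a definite total charge, that is, if it is an eigenvector of the gauge group.

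We call $w$ \emph{free} if its state exists for almost all $N$, and each non-zero covariant $P\in\cR$ satisfies $P(N,X_N)\ne0$ for almost all $N$. The main work is to show that non-degenerate weights are free.

\subsection{Leading forms of relations}

The first lemma is a device from the dynamical Mordell--Lang problem (cf.\ \cite{BGT}).

\begin{lemma}\label{subseq}
Given finitely many sequences on a large set, there is a large subset on which each polynomial in them vanishes either identically or only on a set of density zero. If $\cN$ is large, then so is $\cN\cap(\cN-\nu)$ for some $\nu\ge1$.
\end{lemma}

\begin{proof}
By the Hilbert basis theorem we can choose a large subset whose ideal of identically vanishing polynomials is maximal among such ideals. It has the required property. If the second assertion failed, the union of $n$ translates of $\cN$ would have $n$ times the upper density of $\cN$, for every $n$.
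\end{proof}

A large set $\cN$ is \emph{adapted} to $w$ if $X_N$ exists on it and this alternative holds for every element of $\cR$. We then let $J\subset\cR$ be the ideal generated by the covariant elements vanishing at $(N,X_N)$ for all $N\in\cN$. A large subset of $\cN$ is again adapted and gives the same ideal. If the state exists for almost all $N$, then $w$ is free precisely when $J=0$ for every adapted set.

Fix $\gamma\in\mathbb R$. For $a\in\mathbb R^M$ define a grading $\deg_a$ of $\cR$ by
\[
 \deg N=1,\quad\deg h=\gamma,\quad\deg x_j=\deg y_j=0,\quad\deg u_j=a_j,\quad\deg v_j=-a_j .
\]
The \emph{leading form} $\ini_aP$ is the part of $P$ of highest degree. It is multiplicative, so it extends to fractions. Let $\ini_aJ$ be the ideal of leading forms of elements of $J$.

We shall use the following substitution rule. Suppose that, on a large subset of $\cN$, a second state is given by formulae $\eta=Q_\eta/Q$, one for each generator $\eta$ of its ring $\tilde\cR$. Suppose that $Q,Q_\eta\in\cR$ are covariant, that $Q_\eta/Q$ has the total charge of $\eta$, and that $\deg_a(Q_\eta/Q)=\deg_{\tilde a}\eta$. Let a covariant $P\in\tilde\cR$ vanish at the second state, and write it as a polynomial in the generators with the same degree and total charge. Then $Q^nP(Q_\eta/Q)\in J$ for large $n$, and the terms of top degree give
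\begin{equation}\label{subst}
 (\ini_aQ)^n\,(\ini_{\tilde a}P)\big(\ini_aQ_\eta/\ini_aQ\big)\in\ini_aJ .
\end{equation}

\begin{lemma}\label{const}
Let $\Delta=\{a:|a_j-a_k|<1\text{ for all }j,k\}$. For $a\in\Delta$ the ideal $\ini_aJ$ is graded by charge and does not depend on $a$.
\end{lemma}

\begin{proof}
For $a\in\Delta$, \eqref{rr} gives $\deg_ar<a_j$ and $\deg_a\bar r<-a_j$ for every $j$. Hence $\ini_a(1-r\bar r)=1$, and by \eqref{sigma}
\begin{equation}\label{insigma}
 \ini_a\sigma(N,h,x_j,y_j,u_j,v_j)=(N,h,x_j,y_j,z_ju_j,v_j/z_j).
\end{equation}
In particular $\sigma$ extends to an endomorphism of the fraction field of $\cR$. The denominators in its iterates can be taken gauge invariant, with leading form $1$ for all $a\in\Delta$. If one of them lies in $J$, then $\ini_aJ=\cR$ throughout $\Delta$ and we are done. Otherwise each iterate is valid for almost all $N\in\cN$.

Take $\nu$ from Lemma \ref{subseq} and apply \eqref{subst} to $\sigma^\nu$. It shows that $\ini_aJ$ is stable under the map which multiplies charge $n$ by $\prod z_j^{\nu n_j}$. The ideal is also graded by total charge. By \eqref{indep}, different charges with the same total have different multipliers. So $\ini_aJ$ is graded by charge.

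There is a finite set $\mathcal G\subset J$ whose leading forms generate $\ini_aJ$ for every $a$. This is the existence of a universal Gr\"obner basis \cite[Chapter 1]{St}, applied to the homogenised preimage of $J$ in a polynomial ring. Fix $a\in\Delta$ and let $a'$ be close to $a$. For $P\in\mathcal G$, the form $\ini_{a'}P$ is a sum of charge components of $\ini_aP$. Hence $\ini_{a'}J\subset\ini_aJ$.

Conversely, $\ini_aJ$ has finitely many generators of definite charge and degree. Each equals $\ini_aP$ for some $P\in J$, and then also equals $\ini_{a'}P$. So $\ini_aJ$ is locally constant on the convex set $\Delta$.
\end{proof}

Let $V[w]\subset\cX$ be the zero set of this ideal at $N=1$. It is stable under all the scalings $(u_j,v_j)\mapsto(\lambda_ju_j,v_j/\lambda_j)$, and $V[w]=\cX$ only if $J=0$. Let $B[w]$ be the image of $V[w]$ under projection to $(x,y,h)$.

\begin{lemma}\label{move}
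Let $\cN$ be adapted to the weights which occur. If $x_iy_i(y_i-1)\ne0$, then
\[
 (x,y,h)\in B[w]\iff(x,y-\delta_i,h)\in B[\chi_iw].
\]
If $x_iy_i(x_i-1)\ne0$, then
\[
 (x,y,h)\in B[w]\iff(x-\delta_i,y,h)\in B[\bar\chi_iw].
\]
\end{lemma}

\begin{proof}
By Remark \ref{sym} it suffices to treat $\tilde w=\chi_iw$. By Lemma \ref{const} we may compute $V[w]$ with $a=\delta_i/2$, and $V[\tilde w]$ with $\tilde a=-\delta_i/2$.

In the forward formulae $c$ and $d$ have leading forms $-x_i/u_i$ and $u_i/N$, both of degree $-1/2$. So for $j\ne i$ the matrix $H(z_j)$ is $\diag(1,\chi_i(z_j))$ up to terms of negative degree. The leading forms are therefore
\begin{equation}\label{lead}
\begin{gathered}
 (\tilde x,\tilde y,\tilde h)\sim(x,y-\delta_i,h),\qquad
 \tilde u_i\sim\frac{(1-y_i)u_i}{N},\qquad\tilde v_i\sim-\frac{Nx_i}{u_i},\\
 \tilde u_j\sim\chi_i(z_j)u_j,\qquad\tilde v_j\sim v_j/\chi_i(z_j)\qquad(j\ne i).
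\end{gathered}
\end{equation}
They have the degrees required in \eqref{subst}, and the leading forms of the denominators are monomials in $N$ and $u_i$.

A point of $V[w]$ with $x_iy_i\neq0$ has $u_i\ne0$. Its existence shows that no denominator lies in $J$, so the formulae hold for almost all $N\in\cN$. By \eqref{subst}, the map \eqref{lead} at $N=1$ sends this point into $V[\tilde w]$.

In the backward formulae $c\sim\tilde v_i/N$ and $d=-\tilde x_i/\tilde v_i$ again have degree $-1/2$. The leading forms give the inverse of \eqref{lead}, with $u_i\sim-N\tilde x_i/\tilde v_i$ and $v_i\sim-(\tilde y_i+1)\tilde v_i/N$. The same argument applies at points with $\tilde v_i\ne0$.
\end{proof}

\begin{lemma}\label{down}
If $\chi_iw$ or $\bar\chi_iw$ is free, then so is $w$.
\end{lemma}

\begin{proof}
By symmetry, let $\tilde w=\chi_iw$ be free. Then $\tilde v_i\ne0$ for almost all $N$. Formula \eqref{Adet} applies to $\tilde A_i$, and shows that $I_{N+1}[w]\ne0$ for almost all $N$. So the state of $w$ exists, and is given by the backward formulae, for almost all $N$. The leading forms of these formulae define a birational map. Hence substituting them in a non-zero covariant $P$ gives a non-zero fraction, and its value is non-zero for almost all $N$.
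\end{proof}

The key step is to apply Lemma \ref{move} around a closed loop of weights. The weight returns to a multiple of itself, but the point of $B[w]$ does not return.

\begin{proposition}\label{loop}
Let $w$ be of type {\rm(II)}, or of type {\rm(I)} with all $\Re\rho_j>0$, and let $\cN$ be adapted to $w$. Let $\Sigma$ be a non-empty proper subset of $\{1,\dots,M\}$. Suppose that $B[w]$ contains a point $(x,y,h)$ such that
\begin{equation}\label{nz}
 (x_j+n)(y_j-n)\ne0\quad\text{for all integers }
 \begin{cases}n\ge0,&j\in\Sigma,\\ n\le0,&j\notin\Sigma.\end{cases}
\end{equation}
Then $J=0$.
\end{proposition}

\begin{proof}
We first check that the weights in the loop have states. The set $V[w]$ has a point at which every $u_j\ne0$. As in the proof of Lemma \ref{const}, $X_{N+1}$ therefore exists for almost all $N\in\cN$. The ideal $J$ contains none of $u_j$, $\sum_ku_k$, or the numerators of their images under $\sigma$, since otherwise the graded ideal $\ini_0J$ would contain some $u_j$. By \eqref{Adet}, \eqref{sum} and the Heine formula for $r_N$, the weights $\chi_jw$ and $zw$ have states for almost all $N\in\cN$. Shrink $\cN$ so that it is adapted to all of them.

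Let $j\in\Sigma$, $k\notin\Sigma$, and $w_1=-(z/z_j)w$. Then
\[
 \chi_jw=\bar\chi_jw_1,\qquad \bar\chi_kw_1=\chi_k\cdot(z_k/z_j)w .
\]
Apply Lemma \ref{move} along the chain $w$, $\chi_jw$, $w_1$, $\bar\chi_kw_1$, $(z_k/z_j)w$. The four steps lower $y_j$, raise $x_j$, lower $x_k$ and raise $y_k$, each by one. All four are allowed by \eqref{nz}. By Remark \ref{sym} we obtain
\[
 \big(x+\delta_j-\delta_k,\ y-\delta_j+\delta_k,\ hz_j/z_k\big)\in B[w].
\]
This point again satisfies \eqref{nz}. Hence $B[w]$ contains $(x+n,y-n,h\prod z_j^{n_j})$ for every $n$ in the semigroup generated by these vectors $\delta_j-\delta_k$.

The pairs $(n,\prod z_j^{n_j})$ form a subsemigroup of the algebraic group $\{n\in\CC^M:\sum n_j=0\}\times\CC^*$. Its Zariski closure is a subgroup, and so is the product of its unipotent and semisimple parts. The vectors $n$ span the first factor, and $z_j/z_k$ is not a root of unity. So the closure is the whole group.

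The scalings act transitively on the fibre of $\cX$ over each of the points found. Thus $V[w]$ contains all these fibres, and $V[w]=\cX$.
\end{proof}

\subsection{Singular points on the unit circle}

The analytic input here is Ehrhardt's theorem \cite{Eh}, \cite[Theorem 1.1]{DIK}, which in our notation reads as follows. Let $w$ be of type (I), with no $p_j$ or $q_j$ a negative integer, and let the numbers $\Re(q_j-p_j)$ differ pairwise by less than $2$. Then
\begin{equation}\label{FH}
 I_N\sim C^NN^{\sum p_jq_j}\prod_{j\ne k}(1-z_k/z_j)^{-p_jq_k}\prod_j\frac{G(1+p_j)G(1+q_j)}{G(1+\rho_j)},
\end{equation}
where $G$ is the Barnes function.

\begin{proposition}\label{on}
A non-degenerate weight of type {\rm(I)} is free.
\end{proposition}

\begin{proof}
By Lemma \ref{down} we may add non-negative integers to the exponents. So assume that $\Re p_j>1$, $\Re q_j>1$ and $a_j:=\Re(q_j-p_j)\in[0,1)$ for all $j$. Then $a\in\Delta$, and \eqref{FH} applies to every determinant in \eqref{Adet}. The state exists for all large $N$. Since $G(s)G(s+2)=sG(s+1)^2$,
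\[
 x_j\to-q_j,\quad y_j\to-p_j,\quad h_N\to C,\quad u_j=O(N^{a_j}),\quad v_j=O(N^{-a_j}).
\]

Let $\cN$ be adapted, and take $\gamma=0$. The points $(x_j,y_j,N^{-a_j}u_j,N^{a_j}v_j,h_N)$ have a limit point along $\cN$. Dividing $P\in J$ by $N^{\deg_aP}$ shows that $\ini_aP$ vanishes there. Hence $B[w]$ contains the point with $x_j=-q_j$, $y_j=-p_j$ and $h=C$.

By non-degeneracy, the sets $\{j:q_j\notin\ZZ\}$ and $\{j:p_j\notin\ZZ\}$ are non-empty and cover $\{1,\dots,M\}$. As $M\geq2$, there is a non-empty proper subset $\Sigma$ with $q_j\notin\ZZ$ on $\Sigma$ and $p_j\notin\ZZ$ off $\Sigma$. Then \eqref{nz} holds, and $J=0$ by Proposition \ref{loop}.
\end{proof}

\subsection{Singular points off the unit circle}

For type (II) the state tends to a point with $u=v=0$, where Proposition \ref{loop} does not apply. We linearise there. Let $\KK=\CC(N)$, let $\vartheta$ be the column vector with entries $\vartheta_j=q_j-p_j$, and put
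\[
 L(N)=\Big(1+\frac{\vartheta\,(1,\dots,1)}{N+1+p}\Big)\diag(z_1,\dots,z_M).
\]
The next lemma expresses the fact that this linear system has the largest possible Galois group. The tools are standard in difference Galois theory \cite{vdPS}, together with the algebraic Mellin transform \cite{LS}.

\begin{lemma}\label{galois}
Suppose that no $\vartheta_j$ is an integer. Let $Z$ be an $M\times M$ matrix of variables. Let $\mathfrak c\subset\KK[Z]$ be a homogeneous ideal, stable under some positive power $\sigma_0^\nu$ of the substitution $\sigma_0:(N,Z)\mapsto(N+1,LZL^{-1})$. Then $\mathfrak c$ is invariant under conjugation of $Z$ by $GL_M$.
\end{lemma}

\begin{proof}
We first show that no proper non-zero subspace $\mathcal E\subset\KK^M$ satisfies
\begin{equation}\label{invt}
 L(N)\mathcal E(N)=\mathcal E(N+1).
\end{equation}
Let $b=z^{1+p}\prod\bar\chi_j^{-\vartheta_j}$ and $\mathcal M=\CC[z^{\pm1},1/W]\,b$. Let $N$ act on $\mathcal M$ as $-z\,d/dz$, and let the shift act as multiplication by $z$.

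A non-zero subspace of $\mathcal M$ stable under $N$ and $z^{\pm1}$ is $b$ times a $\CC[z^{\pm1}]$-module of rational functions. By differentiation, the orders of these functions reach $0$ at each ordinary point of $\CC^*$. They are unbounded below at each $z_j$, because $\vartheta_j\notin\ZZ$. So the subspace is $\mathcal M$. Consequently $\KK\otimes_{\CC[N]}\mathcal M$ has no proper non-zero $\KK$-subspace stable under $z^{\pm1}$.

The elements $b_j=\vartheta_jb/(z-z_j)$ satisfy $zb_j=z_jb_j+\vartheta_jb$ and $(N+1+p)b=\sum z_jb_j$. Thus $zb_j=\sum_kL_{jk}b_k$. They are linearly independent over $\KK$. Indeed, if $P_i$ has the largest degree $n$ among polynomials $P_1,\dots,P_M$, then $b^{-1}\sum P_j(N)b_j$ has a pole of order exactly $n+1$ at $z_i$. The annihilator of a subspace $\mathcal E$ satisfying \eqref{invt} would therefore give a proper non-zero stable subspace of $\KK\otimes\mathcal M$. This proves the claim.

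Next put $\hat\KK=\CC((1/N))$. As the $z_j$ are distinct, we can solve order by order for $T=1+O(1/N)$ such that $T(N+1)^{-1}L(N)T(N)$ is diagonal, with entries $z_j+O(1/N)$. Give the $(j,k)$ entry of $T^{-1}ZT$ charge $\delta_j-\delta_k$. Then $\sigma_0^\nu$ multiplies a monomial of charge $n$ in these entries by $\prod z_j^{\nu n_j}(1+O(1/N))$.

The ideal $\hat\KK\otimes\mathfrak c$ is spanned by its elements of minimal support in these monomials. The map $\sigma_0^\nu$ sends each such element to a multiple of itself. The shift does not change the leading term of a Laurent series in $1/N$, so by \eqref{indep} each such element has a definite charge. Thus $\hat\KK\otimes\mathfrak c$ is graded by charge.

Let $\mathfrak g\subset\mathfrak{gl}_M(\KK)$ consist of the $U$ for which the derivation $Z\mapsto[U,Z]$ preserves $\mathfrak c$. It is a Lie algebra defined by linear equations, so its formation commutes with extension of scalars. In the basis given by the columns of $T$, the algebra $\hat\KK\otimes\mathfrak g$ contains all diagonal matrices. It is therefore spanned by these and by some matrix units $E_{jk}$.

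Suppose that some $E_{jk}$ is missing. The columns $i$ with $E_{ik}\in\hat\KK\otimes\mathfrak g$ span a proper non-zero $\mathfrak g$-stable subspace $\mathcal E$, which satisfies \eqref{invt}. Over any extension of $\hat\KK$, each $\mathfrak g$-stable subspace is spanned by columns of $T$, so there are finitely many. The field of definition $\KK'\subset\hat\KK$ of $\mathcal E$ is therefore finite over $\KK$. By \eqref{invt} it is stable under $N\mapsto N+1$. Its finite set of branch points in $\CC$ is then translation invariant, hence empty. So $\KK'=\KK$, contrary to the claim. Therefore $\mathfrak g=\mathfrak{gl}_M$.
\end{proof}

\begin{proposition}\label{off}
A non-degenerate weight of type {\rm(II)} is free.
\end{proposition}

\begin{proof}
Non-degeneracy means that no $\rho_j$ is an integer and that there are singular points on both sides of $\TT$. By Lemma \ref{down} we may assume that the winding number is zero. Using $\chi_j=-(z/z_j)\bar\chi_j$, we may then take $p_j=0$ inside $\TT$ and $q_j=0$ outside. Thus $\vartheta_j=\pm\rho_j\notin\ZZ$, and $w=Cw_+w_-$ with $w_+=\prod\chi_j^{p_j}$ and $w_-=\prod\bar\chi_j^{q_j}$.

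\emph{The limit of the state.} For a continuous non-vanishing symbol of winding number zero, all large Toeplitz matrices are invertible, with inverses uniformly bounded on $\ell^2$ \cite[Chapter 2]{BS}. The Taylor coefficients of $1/(Cw_+)$ decay exponentially. They solve the semi-infinite form of the linear system defining $\Phi^*_N/h_N$. Truncating, and using Remark \ref{sym}, we find $\lambda<1$ such that
\[
 h_N=C+O(\lambda^N),\quad \Phi_N^*=1/w_++O(\lambda^N),\quad\Phi_N=z^N/w_-+O(\lambda^N)
\]
in $L^2(\TT)$. Take $\lambda$ larger than the moduli of the inner singular points. Cauchy's formula gives
\[
 Y_N=\big(1+O(\lambda^N|z|^{-N})\big)\begin{pmatrix}z^N/w_-&Cz^Nw_+\\1/w_+&0\end{pmatrix}
\]
locally uniformly in $\lambda<|z|<1$. There $A$ is exponentially close to the diagonal matrix with entries $N-zw_-'/w_-$ and $-zw_+'/w_+$. Hence
\begin{equation}\label{expo}
 A_j\to\diag(-q_j,-p_j)\quad\text{exponentially fast.}
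\end{equation}

The vector $u$ is non-zero for every large $N$. Otherwise \eqref{rr} and \eqref{sigma} give $r_n=0$ for all $n>N$. Then $\Phi_n=z^{n-N}\Phi_N$, and $\cL[\zeta^k\Phi_N]=0$ for all $k\ge1$. So $\Phi_Nw$ extends holomorphically to the disc, where it has a branch point. This is impossible. By symmetry $v\ne0$ as well.

\emph{Relations not involving $h$.} Let $\cN$ be adapted. Let $\cR_0$ be the $\KK$-algebra generated by the gauge invariants $x_j$ and $Z_{jk}=u_jv_k/\vartheta_k$. It is a domain of dimension $2M-2$. Let $J_0\subset\cR_0$ be the prime ideal of elements vanishing on $\cN$, and let $\mathfrak m$ be the maximal ideal generated by the $x_j+q_j$ and the $Z_{jk}$.

The residue modulo $\mathfrak m$ of an element of $J_0$ is a rational function of $N$. By \eqref{expo} it is exponentially small, hence zero. Thus $J_0\subset\mathfrak m$. The inclusion is strict, because $u$ and $v$ are non-zero. So the local ring $\mathcal O=(\cR_0/J_0)_{\mathfrak m}$ has positive dimension.

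By \eqref{X}, $x_j+q_j\equiv Z_{jj}$ modulo $\mathfrak m^2$. The associated graded ring of $\mathcal O$ is therefore $\KK[Z]/\mathfrak c$, where $\mathfrak c$ defines a cone of matrices of rank at most one. This cone has the same dimension as $\mathcal O$.

For $\nu$ as in Lemma \ref{subseq}, $\sigma^\nu$ induces a local endomorphism of $\mathcal O$. The linear part of \eqref{sigma} is
\[
 u_j\mapsto z_ju_j+\vartheta_jr,\qquad v_j\mapsto v_j/z_j-\vartheta_j\bar r .
\]
Since $\sum\vartheta_j=q-p$, this is $Z\mapsto LZL^{-1}$. By Lemma \ref{galois} the cone is invariant under conjugation. It contains a matrix of rank one, whose conjugacy class has dimension $2M-2$. Hence $\dim\mathcal O=2M-2$ and $J_0=0$. Multiplying by powers of $u_1$ or $v_1$, we see that $J$ has no non-zero element independent of $h$.

\emph{Relations involving $h$.} Suppose that $J\ne0$. Let $\FF_0$ be the fraction field of the elements of $\cR$ independent of $h$. Then $J$ generates a proper non-zero ideal $(P)$ of $\FF_0[h^{\pm1}]$, so $P$ contains at least two powers of $h$. Choose $\gamma$, from the Newton polygon of $P$, so that $\ini_0P$ also contains at least two powers of $h$.

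Each of finitely many generators of $\ini_0J$ is a multiple of $\ini_0P$ in $\FF_0[h^{\pm1}]$. Put $N=1$. Choose $(A_1,\dots,A_M)$ so general that all the coefficients involved are defined and non-zero, and that no $x_j$ or $y_j$ is an integer. A non-zero root $h$ of $\ini_0P$ then gives a point of $V[w]$ satisfying \eqref{nz}. Proposition \ref{loop} gives $J=0$, a contradiction.
\end{proof}

\subsection{The exact order}

\begin{proposition}\label{main}
Let $w$ be a weight \eqref{wgt} of type {\rm(I)} or {\rm(II)} satisfying \eqref{indep}. The order of $I_N[w]$ is at most $2M$, with equality if and only if $w$ is not degenerate. If $w$ is not degenerate, the following hold.
\begin{itemize}
\item[(a)] Every non-zero polynomial in $N$ and the $2M-2$ variables $f_{j,N},g_{j,N}$ $(j\ge2)$ of \eqref{dG:a}, \eqref{dG:b} is non-zero for almost all $N$.
\item[(b)] For any $n$ and any polynomial $P$, either $P(N,\tau_0,\dots,\tau_n)$ vanishes identically, or $P(N,I_N,\dots,I_{N+n})\ne0$ for almost all $N$.
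\item[(c)] The second alternative in {\rm(b)} holds for every $P\ne0$ when $n<2M$.
\end{itemize}
\end{proposition}

\begin{proof}
In view of Proposition \ref{upper}, it suffices to prove (a)--(c). By Propositions \ref{on} and \ref{off} the weight is free. So every non-zero element of $\FF$ has a finite non-zero value at $(N,X_N)$ for almost all $N$. This proves (a).

For (b), suppose that some non-zero $Q\in\FF[\tau]$ vanishes at $(N,X_N,I_N)$ on a large set $\cN$. Take $Q$ monic and of least possible degree $n$. Then $n\geq1$. The constant term $Q_0$ is non-zero, because $I_N\neq0$ for almost all $N$.

Take $\nu$ from Lemma \ref{subseq}. The polynomial $\sigma^\nu Q-(\tau_\nu/\tau)^nQ$ has lower degree and vanishes on a large set, so it is zero. Hence $\sigma^\nu Q_0=(\tau_\nu/\tau)^nQ_0$. But $\sigma$ preserves the degree in $h$ of a rational function (numerator minus denominator), whereas $\tau_\nu/\tau$ has degree $\nu$. This contradiction proves (b).

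For (c), consider the field $\KK(\tau_0,\tau_1,\dots)$. It contains $\tau$, $h$, and the functions $N^2\sigma^{n-1}(r\bar r)$, $n\ge1$, which involve neither $\tau$ nor $h$. By \eqref{insigma}, their leading forms at $a=0$ are
\[
 \sum_{j,k}(z_j/z_k)^nu_jv_k .
\]
By \eqref{indep} the ratios $z_j/z_k$, $j\ne k$, are distinct and different from $1$. Taking linear combinations, we obtain elements with leading forms $u_jv_k$ $(j\ne k)$ and $s=\sum u_jv_j$. The identity
\[
 u_jv_j(s-u_jv_j)=\sum_{k\ne j}(u_jv_k)(u_kv_j)
\]
shows that each $u_jv_j$, and hence each $x_j$, is algebraic over these forms. So $2M-2$ of the forms are algebraically independent over $\CC$. The corresponding elements are then algebraically independent over $\KK$.

Thus $\KK(\tau_0,\tau_1,\dots)$ has transcendence degree $2M$ over $\KK$. If some $\tau_n$ is algebraic over $\KK(\tau_0,\dots,\tau_{n-1})$, then applying $\sigma$ shows that all later $\tau_k$ are too. Hence $\tau_0,\dots,\tau_{2M-1}$ are algebraically independent over $\KK$, which is (c).
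\end{proof}

\begin{corollary}\label{lin}
If $w$ is non-degenerate and satisfies \eqref{indep}, then $I_N$ satisfies no non-trivial linear recurrence of any order with coefficients in $\CC[N]$. Equivalently, $\sum_NI_Ns^N$ satisfies no non-trivial linear differential equation over $\CC[s]$.
\end{corollary}

\begin{proof}
The $\tau_k$ have distinct degrees in $h$, so they are linearly independent over $\KK$. Apply Proposition \ref{main}(b).
\end{proof}

\subsection{Remarks on the hypotheses}

Condition \eqref{indep} cannot simply be omitted. The weight $|1-z^2|^{2\alpha}$, with $\alpha>0$ not an integer, is non-degenerate with $M=2$. It has $r_{2n+1}=\bar r_{2n+1}=0$ and $r_{2n}=\bar r_{2n}=\alpha/(n+\alpha)$, so its order is at most two by \eqref{szego}.

We have not determined which multiplicative relations lower the order. Nor have we treated weights with singular points both on and off $\TT$.

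\section{Applications to Physical Models}

\subsection{Circular unitary ensemble}

Consider \eqref{FWwgt} with $\Re\omega_1,\Re\mu>-1/2$, $0<\phi<2\pi$ and $\xi\ne1$. Write $1-\xi=e^{-2\pi i\beta}$, $\omega=\omega_1+i\omega_2$ and $\bar\omega=\omega_1-i\omega_2$. The weight has the form \eqref{wgt} with $z_1=-1$, $z_2=-1/t$ and
\begin{equation}\label{table}
 \begin{pmatrix}p_1&q_1\\p_2&q_2\end{pmatrix}
 =\begin{pmatrix}\bar\omega-\beta&\omega+\beta\\ \mu+\beta&\mu-\beta\end{pmatrix}.
\end{equation}
Proposition \ref{main} therefore sharpens the main result of \cite{FW05} as follows.

\begin{corollary}
Let $\phi/\pi$ be irrational. The average with weight \eqref{FWwgt} has order four if and only if no row or column of \eqref{table} consists of integers. In that case the corresponding solution $(f_N,g_N)$ of \dPV\ satisfies no non-trivial polynomial relation $P(N,f_N,g_N)=0$.
\end{corollary}

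The case $\omega_1=\omega_2=\mu=0$ is the generating function $E_N(\phi;\xi)$ for the number of eigenvalues in an arc of length $\phi$. The gap probability itself is the value at $\xi=1$, where the weight is not of the form \eqref{wgt}. We reach it by a field automorphism.

\begin{corollary}
If $\phi/\pi$ is irrational and $\xi\ne0$, then $E_N(\phi;\xi)$ has order four. This includes $\xi=1$.
\end{corollary}

\begin{proof}
If $\xi\ne1$, then $\beta\notin\ZZ$ and the previous corollary applies. In general the Fourier coefficients of $(2\pi i/\xi)w$ are $s=2\pi i/\xi-i\phi$ for $n=0$, and $(-1)^n(1-t^n)/n$ for $n\ne0$. Thus
\[
 E_N=(\xi/2\pi i)^ND_N(s,t),\qquad D_N\in\mathbb Q[s,t^{\pm1}].
\]

Let $\xi=1$, so that $t=e^{-s}$ and $s\neq0$. We claim that some automorphism of $\CC$ takes $(s,t)$ to a pair $(s',t')$ with $|t'|=1$ and $t'\ne e^{-s'}$. If $s$ is transcendental over $\mathbb Q(t)$, take $(s',t')=(s+1,t)$. Otherwise $Q(s,t)=0$ for a non-zero polynomial $Q$ over $\mathbb Q$, and $t$ is transcendental by the Hermite--Lindemann theorem. We can then send $t$ to any of the uncountably many transcendental $t'\in\TT$. We have $Q(s',t')=0$, and $Q(z,e^{-z})$ has only countably many zeros. This proves the claim.

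Write $t'=e^{i\phi'}$ with $0<\phi'<2\pi$, and put $\xi'=2\pi i/(s'+i\phi')$. Then $\xi'$ is finite and different from $0$ and $1$, and $t'$ is not a root of unity. The automorphism takes $E_N(\phi;1)$ to $C^NE_N(\phi';\xi')$ for some $C\ne0$. This sequence has order four by Proposition \ref{main}, and automorphisms preserve the order.
\end{proof}

\begin{corollary}
If $|u|\ne0,1$ and $\mu\notin\ZZ$, the moment $\langle|\det(u+U)|^{2\mu}\rangle_{U(N)}$ has order four.
\end{corollary}

\begin{proof}
By rotation take $u>0$. For $u<1$ the weight is $(1+u/z)^\mu(1+uz)^\mu$. For $u>1$ it is a constant times the same expression with $1/u$ in place of $u$. Both are non-degenerate of type (II), with $z_2/z_1=u^{\pm2}$.
\end{proof}

\subsection{Square lattice Ising model}

Let $K_1,K_2>0$ be the couplings, and put $k=\sinh2K_1\sinh2K_2$. The diagonal correlation $\langle\sigma_{0,0}\sigma_{N,N}\rangle$ is the Toeplitz determinant \eqref{avge} with \cite{MW}
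\[
 w(z)=\Big(\frac{1-k^{-1}z^{-1}}{1-k^{-1}z}\Big)^{1/2}.
\]

\begin{corollary}
For every $k\neq1$ the sequence $\langle\sigma_{0,0}\sigma_{N,N}\rangle$ has order exactly four. It satisfies no linear recurrence with polynomial coefficients.
\end{corollary}

\begin{proof}
For $k>1$ the weight is $(1-k^{-1}/z)^{1/2}(1-z/k)^{-1/2}$. For $k<1$ it is, up to sign, $z^{-1}(1-kz)^{1/2}(1-k/z)^{-1/2}$. Both are non-degenerate of type (II), with singular points $k$ and $1/k$. Apply Proposition \ref{main} and Corollary \ref{lin}.
\end{proof}

At $k=1$ the correlation is $\prod_{j=1}^N\Gamma(j)^2/[\Gamma(j+\frac12)\Gamma(j-\frac12)]$ (see \cite{FW05}), which has order at most two. The critical temperature is thus the only finite positive temperature at which the order of the recurrences in \cite{FW05} can be lowered.

\end{document}
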